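```latex
\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The quantum Adler identity]{The quantum Adler identity and quantisation
of non-abelian differential-difference hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

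\begin{abstract}
We quantise the multiplicative Adler identity for monic pseudodifference operators
of order one. We prove that the resulting relations define a flat deformation,
and that they are preserved by every flow of the Lax hierarchy over the free
associative algebra. The flows become Heisenberg equations for commuting local
Hamiltonians, which we give in closed form. This solves the quantisation problem,
in the sense of Mikhailov, for all flows of all Bogoyavlensky lattices, and it gives
a two-parameter quantisation of the non-abelian discrete KP hierarchy and of
its finite band reductions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Recall that a non-abelian differential-difference equation is a derivation of a free
associative algebra $\mc F$ which commutes with a shift automorphism $S$.
Mikhailov \cite{Mik20} proposed to quantise such an equation without reference to a
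Poisson structure. One looks for a two-sided ideal $\mc J\subset\mc F$,
called a \emph{quantisation ideal}, with the following properties:
\begin{enumerate}
\item[Q1] (stability) the derivation maps $\mc J$ to itself;
\item[Q2] (flatness) the ordered monomials in the generators form a basis of $\mc F/\mc J$.
\end{enumerate}
For an integrable equation the problem is to show that one ideal is stable under the
\emph{whole} hierarchy, and to write all the flows on $\mc F/\mc J$ as Heisenberg equations
with commuting Hamiltonians. Nothing can be adjusted here:
the order of the factors in each flow is prescribed in advance.

The basic example is the non-abelian Bogoyavlensky lattice \cite{Bog91}
\begin{equation}\label{eq:bog}
\frac{du_i}{dt_1}=\sum_{j=1}^p\big(u_{i+j}u_i-u_iu_{i-j}\big)\,,\qquad i\in\mb Z\,,
\end{equation}
where $p\geq1$. It was found in \cite{Mik20} that \eqref{eq:bog} preserves the relations
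\begin{equation}\label{eq:bog-rel}
u_iu_{i+j}=q\,u_{i+j}u_i\quad(1\leq j\leq p)\,,\qquad
u_iu_{i+j}=u_{i+j}u_i\quad(j>p)\,.
\end{equation}
For the Volterra lattice, $p=1$, Carpentier, Mikhailov and Wang proved stability under
all the higher flows \cite{CMW22} and computed all the Hamiltonians \cite{CMW24}.
Another approach to these Hamiltonians is given in \cite{WCM26}.
For $p\geq2$ the stability under the higher flows is stated without proof at the end of
\cite{CMW22}, and we know of no published proof. In \cite{CMW25} the same authors found a
two-parameter quantisation of the Toda hierarchy. They also found quantisation ideals and the
first few Hamiltonians for a number of other lattices. To our knowledge, the problem for
the whole hierarchy has remained open beyond the Volterra and Toda cases.

In the commutative theory, De Sole, Kac, Valeri and Wakimoto \cite{DSKVW19} showed that
a single quadratic identity on a pseudodifference operator $L$, the multiplicative Adler
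identity, produces a multiplicative Poisson vertex algebra, makes all the Lax equations
for $L$ Hamiltonian, and gives a Poisson pencil under the shift $L\mapsto L+c$.
In the present paper we use this idea to solve the above problem. We do not study the
relations of one lattice at a time. We impose one identity on $L$ and derive from it the
statements for all the flows at once.

Fix $k\geq1$ and consider the operator
\begin{equation}\label{eq:intro-L}
L=S+f_1S^{1-k}+f_2S^{1-2k}+\cdots\,,
\end{equation}
whose coefficients and their shifts generate $\mc F$ freely, together with the Lax equations
\begin{equation}\label{eq:intro-lax}
\partial_nL=[(L^{kn})_+,L]\,,\qquad n=1,2,\dots\,.
\end{equation}
For $k=1$ this is the non-abelian discrete KP hierarchy. For $k=p+1$ and $f_2=f_3=\dots=0$
it is the hierarchy of \eqref{eq:bog}. View $L$ as a $\mb Z\times\mb Z$ matrix, and let
$\chi(\mathsf P)$ be $1$ or $0$ according to whether $\mathsf P$ is true or false.
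The \emph{quantum Adler identity} is the relation
\begin{equation}\label{eq:intro-adler}
L_{ij}L_{rl}=q^{\chi(j\leq l\leq i)}L_{rl}L_{ij}
+(q-1)\chi(i<r,\,j<l)\,L_{il}L_{rj}+\hbar\,\delta_{il}L_{rj}\,,
\end{equation}
imposed on all pairs of generators with $(i,j)$ lexicographically smaller than $(r,l)$.
Here $\hbar=0$ if $k>1$.

We prove that \eqref{eq:intro-adler} generates a quantisation ideal for all the equations
\eqref{eq:intro-lax}, for all values of $q\neq0$ and $\hbar$
(Proposition \ref{prop:pbw} and Theorem \ref{thm:main}). Moreover, there are commuting local
Hamiltonians $H_n$ such that, in the quotient algebra,
\begin{equation}\label{eq:intro-heis}
\ad H_n=\partial_n-\sum_{s=1}^n\binom ns q^s\hbar^{n-s}\,\partial_s\,.
\end{equation}
For $\hbar=0$ the right hand side is $(1-q^n)\partial_n$, and $H_n$ is a
$q$-deformation of the trace of $L^{kn}$ (Theorem \ref{thm:paths}):
\begin{equation}\label{eq:intro-trace}
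H_n=\sum\frac{1-q^n}{1-q^\nu}\,L_{i_0i_1}L_{i_1i_2}\cdots L_{i_{kn-1}i_0}\,.
\end{equation}
The sum is over the closed paths which start at their lowest point, and $\nu$ is the number
of returns to that point. For the Bogoyavlensky lattices we also expand $H_n$ in ordered
monomials, and each coefficient turns out to be a product of Gaussian binomials
(Theorem \ref{thm:bog}).

The proof has two steps. In Section \ref{sec:free} we sum all the flows into one Darboux
automorphism of $\mc F[[t]]$. In Section \ref{sec:main} we show that, modulo
\eqref{eq:intro-adler}, this automorphism is the conjugation by an ordered product of quantum
dilogarithms. In particular it preserves the relations, and so does its logarithm.

Several ingredients come from earlier work. The first step is the factorisation method of
Symes \cite{Sym82}; for the commutative Bogoyavlensky lattices the resulting map appears in
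\cite{Sur96}. Products of quantum dilogarithms were used as lattice evolution operators by
Faddeev and Volkov \cite{FV93}. The principle that a Baxter operator quantises a Darboux
transformation goes back to Pasquier and Gaudin \cite{PG92}; see \cite{SS18} for its cluster
form. Commuting integrals in the algebra \eqref{eq:bog-rel} were obtained from an $R$-matrix
by Inoue and Hikami \cite{IH}, so their existence is not new. What we add is the identity
\eqref{eq:intro-adler}, the exact agreement \eqref{eq:intro-heis} between the quantum flows
and the flows on the free algebra, and the closed formulas.

We treat infinite and open chains. We do not treat periodic chains, nor the second,
non-deformation, quantisation of the even Volterra flows found in \cite{Mik20,CMW22}.

We work over a field $\mb F$ of characteristic zero. We write
$[n]=\frac{1-q^n}{1-q}$ and $(a;q)_n=\prod_{s=0}^{n-1}(1-aq^s)$.

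\section{Lax hierarchies over a free algebra}\label{sec:free}

\subsection{The generic Lax operator}

Fix $k\geq1$. If $k=1$, let $R=\mb F[q^{\pm1},\hbar]$. If $k>1$, let $R=\mb F[q^{\pm1}]$ and
$\hbar=0$. Denote by $\mb K$ the field of fractions of $R$.

A \emph{segment} is a set of integers $I=[j,i]$, $j\leq i$, whose cardinality $|I|$ is
divisible by $k$. Let $\mc F$ be the free unital associative $R$-algebra on generators $x_I$,
one for each segment, with the automorphism $S(x_{[j,i]})=x_{[j+1,i+1]}$.

For an algebra $\mc B$, let $\mc M(\mc B)$ be the algebra of $\mb Z\times\mb Z$ matrices over
$\mc B$ with finitely many non-zero diagonals above the main one. We write $X=X_++X_-$, where
$X_+$ is upper triangular and $X_-$ is strictly lower triangular, and accordingly
$\mc M=\mc M_+\oplus\mc M_-$. A pseudodifference operator $\sum_sf_sS^s$ is identified with
the matrix whose $(i,i+s)$ entry is $S^i(f_s)$. In particular, $S$ also denotes the matrix with
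entries $\delta_{i+1,j}$.

\begin{definition}\label{def:L}
The \emph{generic Lax operator of step $k$} is the matrix $L\in\mc M(\mc F)$ with
$$
L_{i,i+1}=1\,,\qquad L_{ij}=x_{[j,i]}\ \text{ if $[j,i]$ is a segment}\,,
$$
and all other entries zero. We let $M=L^k$.
\end{definition}

This is the operator \eqref{eq:intro-L}, with $f_s=x_{[1-sk,0]}$. The entries $(M^n)_{ij}$
vanish unless $i\equiv j \pmod k$. Hence the matrix
\begin{equation}\label{eq:lax}
\partial_nL:=[(M^n)_+,L]=[L,(M^n)_-]
\end{equation}
is lower triangular, and its non-zero entries are in the positions of the generators.
So \eqref{eq:lax} defines derivations $\partial_n$, $n\geq1$, of $\mc F$, which commute with $S$.
It is well known that they commute with each other \cite{Kup00}.
For a polynomial $f(z)=\sum_nc_nz^n$ we put $\partial_f=\sum_{n\geq1}c_n\partial_n$.

\begin{remark}\label{rem:band}
By the first expression in \eqref{eq:lax}, every monomial of $\partial_nx_I$ contains a
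generator $x_J$ with $J\supset I$. Therefore, for each $m\geq1$, the ideal generated by the
$x_I$ with $|I|>km$ is stable under all $\partial_n$. The quotient carries the hierarchy of the
operator \eqref{eq:intro-L} with $m$ fields $f_1,\dots,f_m$.
\end{remark}

\subsection{The Darboux automorphism}

Define the following automorphism of $\mc F[[t]]$:
\begin{equation}\label{eq:Phi}
\Phi(t)=\exp\Big(-\sum_{n\geq1}\frac{t^n}{n}\partial_n\Big)\,.
\end{equation}

\begin{lemma}\label{lem:symes}
Let $\pi:\mc F\to\mc B$ be an algebra homomorphism. Suppose that
$$
1-t\,\pi(L)^k=WB\,,\qquad
W\in1+t\mc M_-(\mc B)[[t]]\,,\quad B\in1+t\mc M_+(\mc B)[[t]]\,.
$$
Then $\pi(\Phi(t)L)=B\,\pi(L)\,B^{-1}$, where $\pi$ and $\Phi(t)$ are applied entrywise.
\end{lemma}
\begin{proof}
Such a factorisation is unique, since the two groups of factors intersect trivially.
So it is enough to find one over $\mc F$ for which the claim holds.
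Let $X=\log\Phi(t)$ and $g=\log(1-tM)$, so that $X(L)=[g_+,L]$. For a parameter $s$,
put $L(s)=e^{sX}(L)$ and $g(s)=e^{sX}(g)$. Then $L'(s)=[g(s)_+,L(s)]$. Solve
$$
B'(s)=g(s)_+B(s)\,,\qquad W'(s)=W(s)g(s)_-\,,\qquad B(0)=W(0)=1\,,
$$
order by order in $t$; the coefficients are polynomials in $s$. The derivative of
$B(s)^{-1}L(s)B(s)$ is zero. Hence $L(s)=B(s)LB(s)^{-1}$ and $g(s)=B(s)gB(s)^{-1}$.
It follows that $(WB)'=Wg(s)B=WBg$, so that $W(s)B(s)=e^{sg}$. Now set $s=1$.
\end{proof}

\section{The quantum Adler identity}\label{sec:adler}

\subsection{Definition}

For segments $I=[j,i]$ and $J=[l,r]$ we write $I<J$ if $i<r$, or if $i=r$ and $j<l$.
A monomial $x_{I_1}\cdots x_{I_s}$ is called \emph{ordered} if $I_1\leq\dots\leq I_s$.

\begin{definition}\label{def:adler}
The \emph{quantum Adler identity} is the set of relations
\begin{equation}\label{eq:adler}
x_Ix_J=q^{\chi(j\leq l\leq i)}x_Jx_I+(q-1)\chi(i<r,\,j<l)\,L_{il}L_{rj}
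+\hbar\,\delta_{il}L_{rj}\,,
\end{equation}
for all segments $I=[j,i]<J=[l,r]$. We denote by $\mc J\subset\mc F$ the ideal
generated by these relations, and we let $\mc A=\mc F/\mc J$.
\end{definition}

For $\hbar=0$ and $I<J$, the identity says the following:
\begin{equation}\label{eq:table}
\begin{array}{ll}
x_Ix_J=q\,x_Jx_I & \text{if $j=l$ or $i=r$}\,,\\[2pt]
x_Ix_J=x_Jx_I+(q-1)x_{I\cup J} & \text{if $l=i+1$}\,,\\[2pt]
x_Ix_J=q\,x_Jx_I+(q-1)x_{I\cap J}x_{I\cup J} & \text{if $j<l\leq i<r$}\,,\\[2pt]
x_Ix_J=x_Jx_I & \text{otherwise}\,.
\end{array}
\end{equation}
In the third line the last term is absent unless $k$ divides $|I\cap J|$.
The relations \eqref{eq:table} are homogeneous if $x_I$ is given the
\emph{weight} $1_I$, the indicator function of $I$.

\begin{lemma}\label{lem:shift}
Let $k=1$ and $c=\hbar/(q-1)\in\mb K$. The entries of $L$ satisfy \eqref{eq:adler}
if and only if the entries of $L+c$ satisfy \eqref{eq:adler} with $\hbar=0$.
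\end{lemma}
\begin{proof}
Substitute $L+c$ in the identity with $\hbar=0$. The terms containing $c$ cancel unless $l=i$.
If $l=i$, then exactly one of $L_{ij}$, $L_{rl}$ and the factor $L_{il}$ of the
second term on the right contributes, according to whether $j=i$, $r=i$ or $j<i<r$.
In each case the contribution to the right hand side is $c(q-1)L_{rj}$.
\end{proof}

\subsection{Flatness}

\begin{proposition}\label{prop:pbw}
\begin{enumerate}[(a)]
\item The ordered monomials form a basis of the $R$-module $\mc A$.
\item Let $\Sigma$ be a set of segments such that $I\in\Sigma$ and $I\subset J$ imply
$J\in\Sigma$. The ideal of $\mc A$ generated by the $x_I$, $I\in\Sigma$, is spanned by the
ordered monomials which contain one of these generators.
\end{enumerate}
\end{proposition}
\begin{proof}
Use \eqref{eq:adler} to rewrite $x_Jx_I$, for $I<J$. Each resulting word is shorter or
lexicographically smaller, and no new letter leaves the union $I\cup J$. So the rewriting
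terminates, and the ordered monomials span $\mc A$. Each resulting word has a letter whose
segment contains $I$, and a letter whose segment contains $J$. This proves (b).
It remains to prove linear independence.

First let $k=1$ and $\hbar=0$. Put $q=v^2$ and work over $\mb F(v^{1/2})$.
The algebra of quantum matrices has generators $T_{ij}$, $i,j\in\mb Z$, and, for $i<r$ and
$j<l$, the relations
\begin{gather*}
T_{ij}T_{il}=vT_{il}T_{ij}\,,\qquad T_{ij}T_{rj}=vT_{rj}T_{ij}\,,\qquad
T_{il}T_{rj}=T_{rj}T_{il}\,,\\
T_{ij}T_{rl}-T_{rl}T_{ij}=(v-v^{-1})T_{il}T_{rj}\,.
\end{gather*}
Its lexicographically ordered monomials form a basis \cite[Ch.~I.2]{BG02}.
Call $T_{ij}$ high if $j>i+1$. In the last relation, if $T_{ij}$ or $T_{rl}$ is high, then so is
$T_{il}$. Hence the quotient $\mc O$ by the ideal generated by the high generators has a basis
of ordered monomials in the $T_{ij}$ with $j\leq i+1$.

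The algebra $\mc O$ is graded by the multisets of row and column indices. The formula
$$
\omega(T_{ij},T_{rl})=\sgn(r-i)+\sgn(l-j)+2\chi(l\leq i)-2\chi(j\leq r)
$$
defines a skewsymmetric bilinear form on the degrees, so
$a\circ b=v^{\omega(a,b)/2}ab$ is a new associative product on $\mc O$.
Let $(i,j)<(r,l)$, with $j\leq i+1$ and $l\leq r+1$. Then $j\leq r$, and
$\omega(T_{ij},T_{rl})$ equals $2\chi(l\leq i)-1$ if $i=r$ or $j=l$, it equals $0$ if $l<j$,
and it equals $2\chi(l\leq i)$ if $i<r$ and $j<l$. Therefore
$$
T_{ij}\circ T_{rl}=q^{\chi(j\leq l\leq i)}\,T_{rl}\circ T_{ij}
+\chi(i<r,\,j<l)\,v^{\chi(l\leq i)}(v-v^{-1})\,T_{il}\circ T_{rj}\,.
$$
In particular, the $T_{i,i+1}$ are central for the new product. So $(\mc O,\circ)$ is a free
module over the polynomial algebra in these elements, with basis the ordered monomials in the
$T_{ij}$, $j\leq i$. Setting $T_{i,i+1}=v$, we get an algebra in which the elements
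$x_{[j,i]}=T_{ij}$ satisfy \eqref{eq:adler} and their ordered monomials are independent.

For $k=1$ and general $\hbar$, apply Lemma \ref{lem:shift}. The ordered monomials in the entries
of $L$ and in those of $L+c$ are related by a unitriangular transformation.

Finally, let $k>1$. Divide the segments into $k$ classes according to the residue of the left
endpoint modulo $k$. Inside one class, \eqref{eq:table} is a copy of the identity for $k=1$.
For $I$ and $J=[l,r]$ in different classes, and in either order, it reads
$$
x_Ix_J=q^{\langle I,J\rangle}x_Jx_I\,,\qquad
\langle I,J\rangle=\chi(l\in I)-\chi(r+1\in I)=\sum_{a\in\mb Z}1_I(a)\big(1_J(a)-1_J(a-1)\big)\,.
$$
The exponent is bilinear in the weights. Hence all the relations hold in the tensor product of
$k$ copies of the algebra for $k=1$, with the product twisted by this bilinear form,
and the ordered monomials are independent there.
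\end{proof}

For a finite interval $\Omega\subset\mb Z$, let $\mc A_\Omega\subset\mc A$ be the subalgebra
generated by the $x_I$ with $I\subset\Omega$. By Proposition \ref{prop:pbw}, there is a
homomorphism $\mc A\to\mc A_\Omega$ which is the identity on $\mc A_\Omega$ and kills all
the other generators. We denote by $\pi_\Omega:\mc F\to\mc A_\Omega$ its composition with the
quotient map.

\subsection{The classical limit}

Put $\hbar=c(q-1)$, with $c\in\mb F$. By Proposition \ref{prop:pbw}, the limit of
$\frac1{q-1}[a,b]$ at $q=1$ is a Poisson bracket on the commutative polynomials in the $x_I$.
For $I<J$ it is
\begin{equation}\label{eq:classical}
\{x_I,x_J\}=\chi(j\leq l\leq i)\,x_Ix_J+\chi(i<r,\,j<l)\,L_{il}L_{rj}+c\,\delta_{il}L_{rj}\,.
\end{equation}
The formula $\{a_\lambda b\}=\sum_s\{S^s(a),b\}\lambda^s$ turns it into a multiplicative Poisson
$\lambda$-bracket. For $k=1$ we recover the pencil of \cite[\S\S9.1--9.2]{DSKVW19}.
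Indeed, with $w_j=L_{0j}$, the Dirac reduced Adler identity for an operator of order one is
\begin{align*}
\{{w_i}_\lambda w_j\}_2={}&\sum_{s\in\mb Z}\big(\chi(s\leq j-i)-\chi(s\geq0)\big)\,
w_{i+s}(\lambda S)^sw_{j-s}\\
&+w_j\sum_{s=j}^0(\lambda S)^s\big(1-(\lambda S)^{-i}\big)w_i\,,\qquad i,j\leq0\,.
\end{align*}
For $s<0$, the coefficient of $\lambda^s$ is
$$
\chi(s+i\leq j\leq s)\,L_{s,s+i}L_{0j}+\chi(s+i<j)\,L_{sj}L_{0,s+i}\,,
$$
and for $s=0$, $i<j$, it is $w_iw_j$. This is \eqref{eq:classical} with $c=0$. The coefficient
of $c$ in \eqref{eq:classical} is the linear bracket
$\{{w_i}_\lambda w_j\}_1=(\lambda^j-(\lambda S)^{-i})w_{i+j}$.

\section{Quantum hierarchies associated to the Adler identity}\label{sec:main}

\subsection{The main theorem}

For a finite interval $\Omega$, define the polynomial
\begin{equation}\label{eq:P}
P^\Omega(t)=\sum(-1)^s\,t^{(|I_1|+\dots+|I_s|)/k}\,x_{I_s}\cdots x_{I_1}\ \in\mc A_\Omega[t]\,,
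\end{equation}
where the sum is over all families of pairwise disjoint segments $I_1<\dots<I_s$ in $\Omega$,
with $s\geq0$. For commuting variables, $P^\Omega(t^k)$ is the principal minor of $1-tL$ on
$\Omega$. Define $H_n^\Omega\in\mc A_\Omega$ by
\begin{equation}\label{eq:H}
\log P^\Omega(t)=-\sum_{n\geq1}\frac{t^n}{n}H_n^\Omega\,.
\end{equation}

\begin{theorem}\label{thm:main}
Let $k\geq1$.
\begin{enumerate}[(a)]
\item The ideal $\mc J$ is stable under all the derivations $\partial_n$, $n\geq1$.
\item For every $\Omega$, the elements $H_1^\Omega,H_2^\Omega,\dots$ commute with each other.
\item For every $a\in\mc A$ and $n\geq1$, and for all sufficiently large $\Omega$, we have
\begin{equation}\label{eq:heis}
[H_n^\Omega,a]=\partial_f(a)\,,\qquad f(z)=z^n-(qz+\hbar)^n\,.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Specialise $q$ to any non-zero element of $\mb F$ and, if $k=1$, specialise $\hbar$ to any
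element of $\mb F$. Then the quantum Adler identity generates a quantisation ideal for the whole
hierarchy \eqref{eq:lax}, and \eqref{eq:heis} holds. The same is true for the reduction
to $m$ fields, for every $m\geq1$.
\end{corollary}
\begin{proof}
Theorem \ref{thm:main} and Proposition \ref{prop:pbw} hold over $R$, so they can be
specialised. For the reductions, use Remark \ref{rem:band} and Proposition \ref{prop:pbw}(b).
\end{proof}

The proof of Theorem \ref{thm:main} occupies the rest of this section.
In Sections \ref{sec:dilog} and \ref{sec:baxter} we let $\hbar=0$, we extend scalars to $\mb K$,
and we work in $\mc A_\Omega$ with $\Omega=[1,N]$. Thus $L$ stands for $\pi_\Omega(L)$,
and $x_I=0$ for $I\not\subset\Omega$. The relations \eqref{eq:table} remain valid for all segments.

\subsection{Conjugation by a quantum dilogarithm}\label{sec:dilog}

Recall the formal series
\begin{equation}\label{eq:e}
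e(y)=(y;q)_\infty=\sum_{s\geq0}\frac{(-1)^sq^{s(s-1)/2}}{(q;q)_s}\,y^s\,,\qquad
e(y)=(1-y)\,e(qy)\,.
\end{equation}
Let $Y_n=[n,n+k-1]$ be the shortest segments, and let $y_n=x_{Y_n}$.

\begin{lemma}\label{lem:dilog}
Let $y=y_n$ and $\gamma=1-ty$. For every segment $I=[j,i]$, we have
$$
e(ty)\,x_I\,e(ty)^{-1}=
\begin{cases}
x_I+t\,x_{[n,i]}\gamma^{-1} & \text{if } j=n+k\,,\\
x_I\gamma^{-1} & \text{if } j\in Y_n,\ i\notin Y_n\,,\\
\gamma x_I & \text{if } i\in Y_n,\ j\notin Y_n\,,\\
x_I-t\,x_{[j,n+k-1]} & \text{if } i=n-1\,,\\
x_I & \text{otherwise}\,.
\end{cases}
$$
\end{lemma}
\begin{proof}
No segment is properly contained in $Y_n$, so the last term in the third line of
\eqref{eq:table} never occurs. In the second case we thus have $yx_I=qx_Iy$, whence
$e(ty)x_I=x_Ie(qty)=x_I\gamma^{-1}e(ty)$. In the third case $x_Iy=qyx_I$, whence
$e(ty)x_I=\gamma e(qty)x_I=\gamma x_Ie(ty)$. In the last case $x_I$ commutes with $y$.

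In the first case put $x'=x_{[n,i]}$. Then $[y,x_I]=(q-1)x'$ and $yx'=qx'y$, so that
$[y^s,x_I]=(q^s-1)x'y^{s-1}$. By \eqref{eq:e},
$$
[e(ty),x_I]=x'\,\frac{e(qty)-e(ty)}{y}=t\,x'e(qty)=t\,x'\gamma^{-1}e(ty)\,.
$$
In the fourth case put $x'=x_{[j,n+k-1]}$. Then $[y,x_I]=(1-q)x'$ and $x'y=qyx'$, so that
$[y^s,x_I]=(1-q^s)y^{s-1}x'$. Hence $[e(ty),x_I]=-t\,e(qty)x'=-t\,x'e(ty)$.
\end{proof}

\subsection{The Baxter operator}\label{sec:baxter}

Let $Q_n(t)=1$ for $n\leq0$, and define
\begin{equation}\label{eq:Q}
Q_n(t)=e(ty_1)\,e(ty_2)\cdots e(ty_n)\quad(n\geq1)\,,\qquad Q(t)=Q_N(t)\,.
\end{equation}
Since $y_n=0$ for $n>N-k+1$, we have $Q_n=Q$ for $n\geq N-k+1$. We put
$$
\gamma_n=1-t\,Q_{n-1}y_nQ_{n-1}^{-1}\,,\qquad
\beta_n=\gamma_n\gamma_{n-1}\cdots\gamma_{n-k+1}\,,\qquad B=\beta-tS^k\,,
$$
where $\beta$ is the diagonal matrix with entries $\beta_n$. Note that $\beta_n=1$ for large
$|n|$. Let $\widetilde L$ be the matrix with entries $Q(t)L_{ij}Q(t)^{-1}$, and write
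$P=P^\Omega$.

\begin{proposition}\label{prop:baxter}
\begin{enumerate}[(a)]
\item $BL=\widetilde LB$.
\item $1-tL^k=WB$ for some $W\in1+t\mc M_-[[t]]$.
\item $Q(t)=P(t)\,Q(qt)$.
\item $Q(t)$ commutes with the coefficients of $P$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $x_I^{(n)}=Q_nx_IQ_n^{-1}$. Conjugating the formula of Lemma \ref{lem:dilog} by $Q_{n-1}$,
we express $x_I^{(n)}$ through $\gamma_n$ and the $x_J^{(n-1)}$. Fix $I=[j,i]$ and let $n$
increase. The element $x_I^{(n)}$ changes only at the following steps, in this order:
\begin{enumerate}[(1)]
\item at $n=j-k$ we add $t\,x_{[j-k,i]}^{(j-k-1)}\gamma_{j-k}^{-1}$;
\item at $n=j-k+1,\dots,j$ we multiply by $\gamma_n^{-1}$ on the right;
\item at $n=i-k+1,\dots,i$ we multiply by $\gamma_n$ on the left;
\item at $n=i+1$ we subtract $t\,x_{[j,i+k]}^{(i)}$.
\end{enumerate}
If $|I|=k$, the value $n=j$ appears in both (2) and (3), while by the lemma nothing happens at this
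step. The two descriptions agree, because $x_I^{(j-1)}$ then commutes with $\gamma_j$.

Put $d_{ij}=x_I^{(j-1)}\gamma_j^{-1}$, which is the result of (1) and (2).
Note that $x_{[j,i+k]}^{(i)}=d_{i+k,j}$, since for this longer segment (3) begins at $n=i+1$.
Hence, for every segment $[j,i]$,
\begin{equation}\label{eq:d}
L_{ij}=d_{ij}\beta_j-t\,d_{i,j-k}\,,\qquad
\widetilde L_{ij}=\beta_id_{ij}-t\,d_{i+k,j}\,.
\end{equation}
For the shortest segments, the definition of $\gamma_n$ gives
\begin{equation}\label{eq:dtop}
1+t\,d_{n+k-1,n}=\gamma_n^{-1}\,.
\end{equation}
Let $D$ be the matrix with the entries $d_{ij}$ in the positions of the segments, and zeros
elsewhere. Let $U$ and $\widetilde U$ be the matrices whose only non-zero entries are
$U_{i,i+1}=\gamma_{i+1-k}^{-1}$ and $\widetilde U_{i,i+1}=\gamma_{i+1}^{-1}$.
Equations \eqref{eq:d} and \eqref{eq:dtop} say that
$$
L=DB+U\,,\qquad \widetilde L=BD+\widetilde U\,.
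$$
Moreover, $BU=\widetilde UB$. Indeed, on both sides the $(i,i+1)$ entry is
$\gamma_i\cdots\gamma_{i-k+2}$ (which is $1$ if $k=1$), the $(i,i+k+1)$ entry is
$-t\gamma_{i+1}^{-1}$, and the other entries are zero. This proves (a).

Next, $U^k=\beta^{-1}S^k$, so that $1-tU^k=\beta^{-1}B$. Also,
$$
L^k-U^k=\sum_{s=0}^{k-1}L^s\,DB\,U^{k-1-s}=CB\,,\qquad
C=\sum_{s=0}^{k-1}L^sD\,\widetilde U^{k-1-s}\,.
$$
The matrix $C$ is lower triangular, because $d_{ij}=0$ for $j>i+1-k$. Thus $1-tL^k=WB$, where
$W=\beta^{-1}-tC$ is lower triangular and congruent to $1$ modulo $t$. Comparing the $(i,i+k)$
entries, we get $W_{ii}=1$. This proves (b).

Let $\Gamma_n=\gamma_n\cdots\gamma_1$, with $\Gamma_n=1$ for $n\leq0$. By \eqref{eq:e} and
induction on $n$, we have $Q_n(qt)=\Gamma_n^{-1}Q_n(t)$. Let $P_i$ be the polynomial \eqref{eq:P}
for the interval $[1,i]$, with $P_i=1$ for $i\leq0$. These polynomials are determined by
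\begin{equation}\label{eq:Prec}
P_i=P_{i-1}-\sum_jt^{(i-j+1)/k}\,x_{[j,i]}P_{j-1}\,,
\end{equation}
where $j$ runs over $i-k+1,\,i-2k+1,\dots$. Since $\beta_j=\Gamma_j\Gamma_{j-k}^{-1}$, the
first equation in \eqref{eq:d} gives
$x_{[j,i]}\Gamma_{j-k}=d_{ij}\Gamma_j-t\,d_{i,j-k}\Gamma_{j-k}$. Multiply by $t^{(i-j+1)/k}$ and sum
over $j$. The sum is finite and telescopes, and by \eqref{eq:dtop} we get
$$
\sum_jt^{(i-j+1)/k}\,x_{[j,i]}\Gamma_{j-k}=t\,d_{i,i-k+1}\Gamma_{i-k+1}
=\Gamma_{i-k}-\Gamma_{i-k+1}\,.
$$
Comparing with \eqref{eq:Prec}, we find $P_i=\Gamma_{i-k+1}$. For $i=N$ this proves (c).

Finally, let $z$ be a new variable. By \eqref{eq:Prec}, the vector $\psi_i=z^iP_{i-1}(z^{-k})$
satisfies $L\psi=z\psi$. It equals $z^i$ for $i\leq1$, and $z^iP(z^{-k})$ for $i>N$.
Both $B\psi$ and $(1-tz^k)\,Q\psi Q^{-1}$ solve the equation $\widetilde L\phi=z\phi$, the first
one by (a). Both are equal to $(1-tz^k)z^i$ for $i\ll0$. The equation determines $\phi_{i+1}$
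from the preceding components, so the two solutions coincide. For $i\gg0$ we obtain
$P(z^{-k})=Q(t)P(z^{-k})Q(t)^{-1}$, which is (d).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $\hbar=0$. By Proposition \ref{prop:baxter}(c) and (d), the coefficients of $P$ commute
with each other, which proves (b). The equation $Q(t)=P(t)Q(qt)$ expresses the coefficients of
$Q$ recursively as polynomials over $\mb K$ in those of $P$. So we may take logarithms in it,
and we get
\begin{equation}\label{eq:logQ}
\log Q(t)=-\sum_{n\geq1}\frac{t^n}{n(1-q^n)}H_n^\Omega\,.
\end{equation}
By Lemma \ref{lem:symes} and Proposition \ref{prop:baxter}(a) and (b), the equality
$$
\pi_\Omega\circ\Phi(t)=\exp\big(\ad\log Q(t)\big)\circ\pi_\Omega
$$
holds on the generators of $\mc F$. Both sides are homomorphisms, so it holds everywhere.
A linear map which intertwines two operators congruent to $1$ modulo $t$ also intertwines their
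logarithms. Hence, by \eqref{eq:Phi} and \eqref{eq:logQ},
\begin{equation}\label{eq:finite}
(1-q^n)\,\pi_\Omega(\partial_na)=[H_n^\Omega,\pi_\Omega(a)]\,,\qquad a\in\mc F\,.
\end{equation}
By shift invariance this is true for every finite interval $\Omega$, and by
Proposition \ref{prop:pbw}(a) it is true over $R$. Given $a\in\mc F$, take $\Omega$ so large that
it contains all the segments occurring in $a$ and in $\partial_na$. Then \eqref{eq:finite} says
that $(1-q^n)\partial_na=[H_n^\Omega,a]$ in $\mc A$. Since $\mc A$ is a free $R$-module,
this implies both (a) and (c).

Now let $k=1$, with $\hbar$ an indeterminate. As $\mc A$ is free over $R$, it suffices to prove
the theorem over $\mb K$. By Lemma \ref{lem:shift}, the case already treated applies to $L'=L+c$.
We mark the corresponding objects with a prime. Put $H_0^\Omega=|\Omega|$ and
$H_f^\Omega=\sum_nc_nH_n^\Omega$ for $f=\sum_nc_nz^n$. By \eqref{eq:lax}, we have
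$\partial'_f=\partial_{f(z+c)}$. By \eqref{eq:Prec}, the polynomial $z^{|\Omega|}P^\Omega(z^{-1})$
depends only on $z-L$, and this gives
\begin{equation}\label{eq:Hshift}
(H_f^\Omega)'=H^\Omega_{f(z+c)}\,.
\end{equation}
So the primed and unprimed derivations span the same space, and so do the primed and unprimed
Hamiltonians. This proves (a) and (b). Finally, let $g(z)=f(z+c)$. Then
$f(qz+qc)=g(qz+\hbar)$, and therefore, on a given element and for large $\Omega$,
$$
\ad H_g^\Omega=\ad\,(H_f^\Omega)'=\partial'_{f(z)-f(qz)}=\partial_{g(z)-g(qz+\hbar)}\,.
$$
This proves (c).
\end{proof}

\section{Local densities of the Hamiltonians}\label{sec:paths}

An \emph{excursion} of length $\ell$ is a sequence of integers $\mathbf i=(i_0,\dots,i_\ell)$
such that $i_\ell=i_0$, and $i_0\leq i_s\leq i_{s-1}+1$ for $1\leq s\leq\ell$. We let
$$
L_{\mathbf i}=L_{i_0i_1}L_{i_1i_2}\cdots L_{i_{\ell-1}i_\ell}\,,\qquad
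\nu(\mathbf i)=\#\{s\geq1\,|\,i_s=i_0\}\,.
$$

\begin{theorem}\label{thm:paths}
Let $\hbar=0$. Then, in $\mc A\otimes_R\mb K$,
\begin{equation}\label{eq:paths}
H_n^\Omega=\sum_{\mathbf i}\frac{[n]}{[\nu(\mathbf i)]}\,L_{\mathbf i}\,,
\end{equation}
where the sum is over the excursions of length $kn$ contained in $\Omega$.
\end{theorem}
\begin{proof}
We keep the notation of Section \ref{sec:baxter}, and we let $y=y_1$. By \eqref{eq:logQ},
$$
Z:=\sum_{n\geq1}\frac{t^n}{1-q^n}H_n^\Omega=-t\,\frac{dQ}{dt}\,Q^{-1}\,.
$$
Let $\tau$ be the automorphism of $\mc A_\Omega$ which multiplies each $x_{[1,i]}$ by $q$ and fixes
the other generators. It exists because \eqref{eq:table} is homogeneous. It changes only the
first factor of $Q$, so $\tau(Q)=(1-ty)^{-1}Q$. Hence
$\tau(Z)=(1-ty)^{-1}\big(Z(1-ty)-ty\big)$, that is,
\begin{equation}\label{eq:tauZ}
(1-ty)\big(Z-\tau(Z)\big)=ty+t\,[Z,y]\,.
\end{equation}
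Let $G=(1-tM)^{-1}$. Since $L_{ij}=0$ for $j\leq0<i$, the same holds for the powers of $L$.
Using \eqref{eq:finite} and the second expression in \eqref{eq:lax}, we get
$$
[Z,y]=\sum_{n\geq1}t^n\,[L,(M^n)_-]_{k,1}=\sum_{n\geq1}t^n(M^n)_{k+1,1}=G_{k+1,1}\,.
$$
The only non-zero entries in row $1$ of $M$ are $M_{11}=y$ and $M_{1,k+1}=1$.
So the $(1,1)$ entry of the equation $G=1+tMG$ is $(1-ty)(G_{11}-1)=ty+tG_{k+1,1}$.
Comparing with \eqref{eq:tauZ}, we find $Z-\tau(Z)=G_{11}-1$. Equivalently,
$$
(1-\tau)H_n^\Omega=(1-q^n)\,(L^{kn})_{11}=(1-q^n)\sum_{i_0=1}L_{\mathbf i}\,,
$$
where the sum is over the excursions of length $kn$ in $\Omega$ starting at $1$.

The operator $\tau$ is diagonalisable, and $\tau(L_{\mathbf i})=q^{\nu(\mathbf i)}L_{\mathbf i}$
with $\nu(\mathbf i)\geq1$. So the last equation determines $H_n^\Omega$ up to its $\tau$-invariant
component. That component is obtained by setting all $x_{[1,i]}$ to zero, so it is
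$H_n^{[2,N]}$. The theorem follows by induction on $|\Omega|$.
\end{proof}

Let $h_n$ be the sum in \eqref{eq:paths} taken over all excursions of length $kn$ with $i_0=0$.
It is a finite sum, and it equals $H_n^{[0,kn]}-H_n^{[1,kn]}$. Hence $h_n$ lies in $\mc A$,
in spite of the denominators. Elements supported far from each other commute, so the formal sum
$$
H_n=\sum_{i\in\mb Z}S^i(h_n)
$$
defines a derivation $\ad H_n$ of $\mc A$, and Theorem \ref{thm:main}(c) becomes
$\ad H_n=(1-q^n)\partial_n$. For $k=1$ and general $\hbar$, formula \eqref{eq:Hshift} shows that
$h_n=H_n^{[0,n]}-H_n^{[1,n]}$ is again a local density for $H_n$, and we obtain
\eqref{eq:intro-heis}.

\begin{remark}
Let $\hbar=0$. At $q=1$, formula \eqref{eq:paths} gives the trace of $L^{kn}$, and
\eqref{eq:heis} degenerates to $\partial_n=\{-\frac1nH_n,\cdot\}$. For $k=1$ this is the Hamiltonian
form of the Lax equations in \cite[\S8.2]{DSKVW19}. If $q^n=1$, then $\ad H_n=0$, but
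$\partial_n$ is still a well defined derivation of the quantum algebra, by Corollary \ref{cor:main}.
\end{remark}

\section{Examples of quantum differential-difference hierarchies}\label{sec:examples}

\subsection{The Bogoyavlensky lattices}

Let $k=p+1$. Consider the reduction to one field, and put $u_i=x_{[i,i+p]}$.
Then $(L^{p+1})_{ii}=u_{i-p}+\dots+u_i$, and the hierarchy is
\begin{equation}\label{eq:bog-hier}
\partial_nu_i=(L^{n(p+1)})_{i+p,i+p}\;u_i-u_i\,(L^{n(p+1)})_{ii}\,.
\end{equation}
Its first member is \eqref{eq:bog}. The quantum Adler identity \eqref{eq:table} reduces to
\eqref{eq:bog-rel}.

\begin{theorem}\label{thm:bog}
For every $p\geq1$ and $q\neq0$, the relations \eqref{eq:bog-rel} are preserved by all the flows
\eqref{eq:bog-hier}. We have $(1-q^n)\partial_n=\ad H_n$, where the Hamiltonians
$H_n=\sum_iS^i(h_n)$ commute, and
\begin{equation}\label{eq:bog-h}
h_n=\sum_\alpha\frac{[n]}{[\alpha_0]}\prod_{i\geq1}
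\qbinom{\alpha_i+\alpha_{i-1}+\dots+\alpha_{i-p}-1}{\alpha_i}\;
\cdots u_2^{\alpha_2}u_1^{\alpha_1}u_0^{\alpha_0}\,.
\end{equation}
The sum is over the sequences of non-negative integers $\alpha=(\alpha_i)_{i\in\mb Z}$ with sum $n$,
such that $\alpha_0\geq1$ and $\alpha_i=0$ for $i<0$. The Gaussian binomial is understood to be
$1$ if $\alpha_i=0$, and the coefficients are polynomials in $q$.
\end{theorem}
\begin{proof}
In view of Corollary \ref{cor:main}, only \eqref{eq:bog-h} needs a proof.
For a sequence $\alpha$, put $r_i=\alpha_{i-1}+\dots+\alpha_{i-p}$. If
$X=u_{i-1}^{\alpha_{i-1}}\cdots u_1^{\alpha_1}$, then $Xu_i=q^{r_i}u_iX$. By the $q$-binomial theorem,
$$
e(tu_i)^{-1}X\,e(su_i)=\frac{e(sq^{r_i}u_i)}{e(tu_i)}\,X
=\sum_{\alpha_i\geq0}\frac{(q^{r_i}s/t;q)_{\alpha_i}}{(q;q)_{\alpha_i}}\,t^{\alpha_i}u_i^{\alpha_i}X\,.
$$
By induction on the number of factors in \eqref{eq:Q}, we get
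$$
Q(t)^{-1}Q(s)=\sum_\alpha t^{\sum_i\alpha_i}\prod_i\frac{(q^{r_i}s/t;q)_{\alpha_i}}{(q;q)_{\alpha_i}}\;
\cdots u_2^{\alpha_2}u_1^{\alpha_1}\,.
$$
Apply $-s\frac{\partial}{\partial s}$ and set $s=t$. By \eqref{eq:logQ}, the left hand side becomes
$\sum_nt^nH_n^\Omega/(1-q^n)$. On the right, let $i$ be the smallest index with $\alpha_i>0$.
Its factor vanishes at $s=t$, so it has to be differentiated, and it gives $1/(1-q^{\alpha_i})$.
Every later factor is evaluated at $s=t$, where
$(q^r;q)_\alpha/(q;q)_\alpha=\qbinom{r+\alpha-1}{\alpha}$. This is \eqref{eq:bog-h}.
The coefficients are polynomials in $q$, because \eqref{eq:H} has no denominators depending on $q$,
and \eqref{eq:bog-rel} brings any word to decreasing order with non-negative powers of $q$.
\end{proof}

\begin{example}
The first three densities are $h_1=u_0$, $h_2=u_0^2+[2]\sum_{j=1}^pu_ju_0$, and
$$
h_3=u_0^3+[3]\sum_{j=1}^p\Big(u_ju_0^2+u_j^2u_0+[2]\sum_{l=j+1}^{p}u_lu_ju_0
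+\sum_{l=p+1}^{p+j}u_lu_ju_0\Big)\,.
$$
For $p=1$ we recover the Hamiltonians of \cite{CMW24}.
\end{example}

\begin{remark}
By \eqref{eq:bog-hier}, we may set $u_i=0$ for all $i$ outside any given set $V\subset\mb Z$.
Hence Theorem \ref{thm:bog} also quantises a hierarchy on the graph with vertex set $V$ in which
two vertices are joined when their distance is at most $p$. Every finite unit interval graph is
of this form. The coefficient in \eqref{eq:b og-h-placeholder} of a square-free monomial is $[n]\prod_i[r_i]$,
the product being over its variables other than $u_0$. The same product was found by
Shareshian and Wachs \cite{SW16} as the coefficient of the elementary symmetric function $e_n$
in the chromatic quasisymmetric function of the corresponding graph.
\end{remark}

\subsection{The Toda lattice}

Let $k=1$. Consider the reduction to two fields, and put $v_i=x_{[i,i]}$ and $u_i=x_{[i-1,i]}$,
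so that $L=S+v_0+u_0S^{-1}$. The first flow is
$$
\partial_1v_i=u_{i+1}-u_i\,,\qquad \partial_1u_i=v_iu_i-u_iv_{i-1}\,.
$$
The quantum Adler identity reads
\begin{align*}
v_{i-1}v_i-v_iv_{i-1}&=(q-1)u_i\,, & u_iu_{i+1}&=q\,u_{i+1}u_i\,,\\
v_{i-1}u_i-q\,u_iv_{i-1}&=\hbar u_i\,, & u_iv_i-q\,v_iu_i&=\hbar u_i\,,
\end{align*}
and all other pairs of generators commute. This is a two-parameter quantisation of the Toda
hierarchy, cf.\ \cite{CMW25}. For $\hbar=0$, Theorem \ref{thm:paths} gives
$$
h_1=v_0\,,\qquad h_2=v_0^2+[2]u_1\,,\qquad h_3=v_0^3+[3](u_1v_0+v_1u_1)\,.
$$

\subsection{The discrete KP hierarchy and its finite band reductions}

Let $k=1$. With infinitely many fields, Corollary \ref{cor:main} quantises the non-abelian
discrete KP hierarchy. With $m\geq3$ fields, it quantises the non-abelian versions of the
B{\l}aszak--Marciniak hierarchies \cite{BM94} whose Lax operator has order one.
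The algebra with $\hbar=0$ deforms the quadratic Poisson structure.
The algebra with $q=1$ deforms the linear one. It is the enveloping algebra of the Lie algebra with
bracket
$$
[L_{ij},L_{rl}]=\hbar\,(\delta_{il}L_{rj}-\delta_{jr}L_{il})\,,\qquad j\leq i\,,\ l\leq r\,.
$$
In this case \eqref{eq:heis} becomes $\ad H_f=\partial_{f(z)-f(z+\hbar)}$. So, for $\hbar\neq0$,
every flow is again of Heisenberg form:
$$
\partial_n=-\frac1{(n+1)\hbar}\,\ad H_{b_n}\,,\qquad
b_n(z)=\hbar^{n+1}B_{n+1}(z/\hbar)\,,
$$
where $B_{n+1}$ is the Bernoulli polynomial. The polynomial $b_n$ has leading term $z^{n+1}$,
and at $q=1$, $\hbar\to0$ we get back the Hamiltonian form of the $n$-th flow with respect to the
first Poisson structure.

\end{document}
```

Erratum: in the remark at the end of Section 6.1, the reference `\eqref{eq:b og-h-placeholder}` should read `\eqref{eq:bog-h}`.
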